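\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tL}{\tilde L^2}
\newcommand{\tH}{\tilde H}
\newcommand{\Pext}{P_{\rm ext}}

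\title{A short proof of the controllability of water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard, Baldi and Han-Kwan proved that small periodic gravity-capillary waves in dimension two are exactly controllable, in any positive time, by a pressure acting on any open part of the surface. We give a short proof of their theorem, in finite or infinite depth and with no loss of regularity. Observability comes from one explicit commutator, and the nonlinear problem is solved by Schauder's theorem. No paradifferential calculus, Ingham inequality or iterative scheme is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pneumatic wave maker acts on a liquid by changing the air pressure above a part of its surface. One would like to know which waves such a device can create or absorb. For the linearized equations, control problems of this kind go back to Reid \cite{Reid}. For the full two-dimensional equations with surface tension, Alazard, Baldi and Han-Kwan \cite{ABH} showed that any small state can be driven to any other, as quickly as one wishes.

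The equations are quasi-linear and nonlocal, and the known proofs are long. The one in \cite{ABH} reduces the system to a paradifferential equation, conjugates it to constant coefficients, and establishes Ingham inequalities with time-dependent phases. It then needs regularity and stability estimates for the control operator to make an iterative scheme converge. Zhu \cite{Zhu} extended the theorem to higher dimensions. He keeps the reduction and the scheme, and obtains observability by semiclassical analysis and compactness. Recently Haus and Pasquali \cite{HP} treated variable bottoms and constant vorticity, and Wan and Yang \cite{WY} treated hydroelastic waves; these two works rely on a Nash--Moser theorem. The purpose of this paper is to prove the theorem of \cite{ABH} by elementary means.

\subsection{Main result}

Let $\T=\R/2\pi\mathbb{Z}$, $g>0$ and $0<b\le\infty$. The fluid fills the region $\{-b<y<\eta(t,x)\}$, $x\in\T$. Given $\psi\colon\T\to\R$, let $\phi$ be the bounded harmonic function in this region which equals $\psi$ on the surface and, if $b<\infty$, satisfies $\partial_y\phi=0$ on the bottom. Writing primes for derivatives in $x$, the Dirichlet--Neumann operator is
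\[
G(\eta)\psi=(\partial_y\phi-\eta'\px\phi)|_{y=\eta}.
\]
With surface tension equal to $1$, the equations of Zakharov and Craig--Sulem are
\begin{equation}\label{WW}
\left\{
\begin{aligned}
\pt\eta&=G(\eta)\psi,\\
\pt\psi&=\Big(\frac{\eta'}{\sqrt{1+\eta'^2}}\Big)'-g\eta-N+\Pext,
\end{aligned}
\right.
\qquad
N=\frac{\psi'^2}{2}-\frac{(G(\eta)\psi+\eta'\psi')^2}{2(1+\eta'^2)}.
\end{equation}
We abbreviate them as $\pt U=F(U)+(0,\Pext)$, with $U=(\eta,\psi)$ and $F=(F_1,F_2)$. The phase space is
\[
X^s=H_0^{s+\frac12}(\T;\R)\times H^s(\T;\R),
\]
where the subscript $0$ indicates zero mean.

\begin{theo}[Alazard--Baldi--Han-Kwan]\label{T1}
Let $T>0$, let $\omega\subset\T$ be open and non-empty, and let $\sigma\ge25$ be a real number. There is $M_0>0$ with the following property. If $U_{in}$ and $U_{final}$ have norm less than $M_0$ in $X^\sigma$, then there is a real-valued
\[
\Pext\in C^0([0,T];H^\sigma(\T)),\qquad \supp\Pext(t,\cdot)\subset\omega\quad\text{for all }t\in[0,T],
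\]
such that \eqref{WW} has exactly one solution $U\in C^0([0,T];X^\sigma)$ with $U(0)=U_{in}$, and this solution satisfies $U(T)=U_{final}$.
\end{theo}

\begin{rema}
$i)$ This is Theorem~1.1 of \cite{ABH}, including the case of infinite depth. The threshold $25$ is merely convenient.

$ii)$ No result about the Cauchy problem or the controllability of water waves is assumed. Besides textbook analysis, we use only the analyticity of $G$ and the formula for its derivative (Proposition~\ref{P:DN}), whose proofs we recall.
\end{rema}

\subsection{Strategy of the proof}

\subsubsection*{Step 1: Reduction to a skew-symmetric equation}
We differentiate \eqref{WW} by Leibniz's rule and multiply by a suitable power of $1+\eta'^2$. This produces an unknown $u\in L^2$, of the same size as $U$ in $X^\sigma$, which solves
\[
\pt u+Au=\text{control}+\text{quadratic terms in }L^2.
\]
The operator $A$ has order $3/2$ and is exactly skew-symmetric. The form of $A$ and the role of the weight come from Alazard, Burq and Zuily \cite{ABZ} and from \cite{ABH}. We also use Alinhac's good unknown, as in \cite{Lannes05,Lannes}. Paraproducts are not needed because $G(\eta)-G(0)$ is a smoothing operator in one space dimension. Since $u$ already carries all the derivatives, the linear control problem has to be solved in $L^2$ only.

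\subsubsection*{Step 2: Observability}
Let $\chi$ be a cut-off function supported in $\omega$. We write down an operator $Q$ of order $-1/2$, independent of the coefficients of $A$, such that
\[
\RE\int_\T([A,Q]\varphi)\,\overline\varphi\,dx=2\int_\T\chi^2(\RE\varphi)^2\,dx-\mean{\chi^2}\|\varphi\|_{L^2}^2+\text{small or compact terms},
\]
where $\mean{\chi^2}$ is the mean of $\chi^2$. The main point is that commuting with $Q$ lowers the order by exactly $3/2$. Hence the quasi-linear part of $A$ contributes only a small bounded operator, and there is no need to conjugate it away. The compact terms are removed by the argument of Bardos, Lebeau and Rauch \cite{BLR}, as in \cite{Zhu}.

Commutators of this type are standard in the control of semilinear dispersive equations; see \cite{DGL,LRZ} and the survey \cite{Laurent}. For water waves, related computations give the smoothing effect in \cite{ABZ} and the energy decay in \cite{Alazard}.

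\subsubsection*{Step 3: Fixed point}
With the coefficients frozen, the HUM method of Lions \cite{Lions} gives a control which is continuous in time. The controlled trajectory is bounded in $X^\sigma$ and depends continuously on the coefficients in a weaker norm. This is all that Schauder's theorem requires, so the loss of derivatives in estimates of differences plays no role. The use of Schauder's theorem together with HUM is classical for semilinear equations \cite{Zuazua}.

The contribution of this paper is thus the observation that these familiar tools suffice for the quasi-linear problem, once they are applied to the unknown of Step~1.

\subsection{Outline of the paper}
Section~\ref{S:2} contains Step~1. The linear control result is stated in Section~\ref{S:3} and proved in Sections~\ref{S:4} and~\ref{S:5}. The fixed point is found in Section~\ref{S:6}. Appendix~\ref{S:A} proves the one commutator expansion that we use. Appendix~\ref{S:B} contains the energy estimates, among them the uniqueness part of Theorem~\ref{T1}.

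\begin{nota}
We write $\mean f$ for the mean of $f$, and $\Pi f=f-\mean f$. Complex-valued functions are paired by the real scalar product $(u,v)=\RE\int_\T u\overline v\,dx$. We set
\[
\tH^s=\{u\in H^s(\T;\C)\,;\ \IM\mean u=0\},\qquad \tL=\tH^0,
\]
and, with $D=-i\px$ and $\tanh(b|D|)$ replaced by $1$ when $b=\infty$,
\[
G_0=G(0)=|D|\tanh(b|D|),\qquad L=\ell(D)=\big((g-\px^2)G_0\big)^{\frac12}.
\]
Negative powers of $\px$, $G_0$ and $L$ are defined to be zero on constants. We fix $\chi\in C^\infty(\T;\R)$, not identically zero, with $\supp\chi\subset\omega$. We also write
\[
\sigma=k+\tau,\quad k\in\mathbb N,\quad 1\le\tau<2,\qquad \Lambda f=\mean f+|D|^\tau\px^kf.
\]
Thus $\Lambda$ is an isomorphism from $H^\sigma(\T;\R)$ onto $L^2(\T;\R)$. Implicit constants and smallness conditions depend only on $g,b,\sigma,T,\chi$. The notation $O_\mu(\eps)$ stands for an operator of order $\mu$ with norm $\les\eps$; see Appendix~\ref{S:A}.
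\end{nota}

\section{Symmetrization of the equations}\label{S:2}

In this section there is no time variable. To $U=(\eta,\psi)$ we attach the functions
\[
r=(1+\eta'^2)^{-\frac32},\qquad B=\frac{G(\eta)\psi+\eta'\psi'}{1+\eta'^2},\qquad V=\psi'-B\eta'.
\]
The curvature term in \eqref{WW} is $r\eta''$, and $(V,B)$ is the trace of $\nabla\phi$ on the surface. If $N$ is viewed as a function of the three quantities $\eta'$, $\psi'$, $G(\eta)\psi$, its partial derivatives are, in this order,
\begin{equation}\label{dN}
-BV,\qquad V,\qquad -B.
\end{equation}

\subsection{The Dirichlet--Neumann operator}

The following facts are classical; see \cite{Lannes05} and \cite[Chapter~3 and Appendix~A]{Lannes}.

\begin{prop}\label{P:DN}
Let $s\ge2$. The map $\eta\mapsto G(\eta)$ is analytic from a neighborhood of $0$ in $H^s$ to $\cL(H^s,H^{s-1}_0)$. If moreover $\eta,\psi,\zeta\in H^{s+1}$, then
\begin{equation}\label{shape}
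dG(\eta)[\zeta]\psi=-G(\eta)(B\zeta)-(V\zeta)'.
\end{equation}
\end{prop}

\begin{proof}
We recall the argument. Fix $0<d<b$ and let $\Omega=\T\times(-d,0)$. Put $\rho=\vartheta(y)e^{y|D|}\eta$, where $\vartheta$ is smooth, equal to $1$ near $0$ and to $0$ near $-d$. Then $\tilde\phi(x,y)=\phi(x,y+\rho)$ solves
\[
\operatorname{div}\big(a(\nabla\rho)\nabla\tilde\phi\big)=0\ \text{ in }\Omega,\qquad \tilde\phi|_{y=0}=\psi,\qquad \big(\partial_y-|D|\tanh((b-d)|D|)\big)\tilde\phi|_{y=-d}=0,
\]
where $a$ is an analytic matrix-valued function with $a(0)=I$. The linear map $\eta\mapsto\nabla\rho$ is bounded from $H^s(\T)$ to the algebra $H^{s-1/2}(\Omega)$. By elliptic regularity for the Laplacian in $\Omega$ and a Neumann series, $\psi\mapsto\tilde\phi$ is bounded from $H^s(\T)$ to $H^{s+1/2}(\Omega)$ and analytic in $\eta$. Finally $G(\eta)\psi$ is the trace at $y=0$ of the second component of $a(\nabla\rho)\nabla\tilde\phi$, and it has zero mean by the divergence theorem.

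Differentiating $\phi(x,\eta(x))=\psi(x)$ with respect to $\eta$ shows that the variation of $\phi$ is the harmonic extension of $-B\zeta$. Therefore
\[
dG(\eta)[\zeta]\psi=-G(\eta)(B\zeta)+\zeta\,(\partial_y^2\phi-\eta'\px\partial_y\phi)|_{y=\eta}-\zeta'V,
\]
and the middle term is $-\zeta V'$ because $\phi$ is harmonic.
\end{proof}

In particular $F$ is smooth from a neighborhood of $0$ in $X^s$ to $X^{s-3/2}$, for $s\ge2$.

Next we use the dimension. It is well known that $K(\eta)=G(\eta)-G_0$ is smoothing (see \cite{BBHM} for tame estimates). A crude bound is enough for us.

\begin{lemm}\label{L:K}
If $\eta,\psi\in H^{10}$ and $\|\eta\|_{H^{10}}$ is small, then $\|K(\eta)\psi\|_{H^4}\les\|\eta\|_{H^{10}}\|\psi\|_{L^2}$.
\end{lemm}

\begin{proof}
Identify the plane with $\C$, let $z(x)=x+i\eta(x)$, and set
\[
\mathcal N(w_1,w_2)=-\frac1{2\pi}\log\Big|\sin\frac{w_1-w_2}2\Big|-\frac1{2\pi}\log\Big|\sin\frac{w_1-\overline{w_2}+2ib}2\Big|,
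\]
without the second term if $b=\infty$. This is a periodic fundamental solution of $-\Delta$ in the fluid, and its normal derivative vanishes on the bottom. Green's representation formula at the boundary point $z(x)$ gives
\begin{equation}\label{green}
\mathcal S_\eta G(\eta)\psi=\tfrac12\psi+\mathcal D_\eta\psi+\text{constant}.
\end{equation}
Here $\mathcal S_\eta$ and $\mathcal D_\eta$ are the integral operators on $\T$ with kernels $\mathcal N(z(x),z(y))$ and $|z'(y)|\,\partial_n\mathcal N(z(x),z(y))$, the normal derivative acting on the second point. The constant comes from the boundary at infinity when $b=\infty$.

With $e=\frac12(\eta(x)-\eta(y))$, consider
\[
q(x,y)=\frac{\sin\frac12(z(x)-z(y))}{\sin\frac12(x-y)}=\cosh e+i\cot\Big(\frac{x-y}2\Big)\sinh e.
\]
Since $e$ vanishes on the diagonal, $\|q-1\|_{C^7(\T^2)}\les\|\eta\|_{C^8}$. The first term of $\mathcal N$ contributes $-\frac1{2\pi}\RE\log q$ to the kernel of $\mathcal S_\eta-\mathcal S_0$. By the Cauchy--Riemann equations it contributes, up to sign, $\frac1{2\pi}\partial_y\IM\log q$ to the kernel of $\mathcal D_\eta-\mathcal D_0$. The contributions of the second term are smooth functions of $x,y,\eta(x),\eta(y),\eta'(y)$ which vanish for $\eta=0$. So both kernels are $O(\|\eta\|_{H^{10}})$ in $C^6(\T^2)$, and both operators have norm $\les\|\eta\|_{H^{10}}$ from $H^{-1}$ to $H^5$.

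Subtracting from \eqref{green} the same identity for $\eta=0$, we get
\[
\Pi\mathcal S_0K(\eta)\psi=\Pi(\mathcal D_\eta-\mathcal D_0)\psi-\Pi(\mathcal S_\eta-\mathcal S_0)\big(G_0\psi+K(\eta)\psi\big).
\]
Now $\mathcal S_0$ is a Fourier multiplier with symbol $(1+e^{-2b|n|})/(2|n|)$ for $n\ne0$, and $K(\eta)\psi$ has zero mean. Hence
\[
\|K(\eta)\psi\|_{H^4}\les\|\eta\|_{H^{10}}\big(\|\psi\|_{L^2}+\|K(\eta)\psi\|_{H^{-1}}\big),
\]
and the last term can be absorbed.
\end{proof}

\subsection{The differentiated system}

Write $\eta_j=\px^j\eta$ and $\psi_j=\px^j\psi$, and introduce
\[
w=\psi_k-B\eta_k,\qquad M=g-r\px^2-(k+1)r'\px.
\]
Note that $\|\eta_k\|_{H^{\tau+1/2}}+\|w\|_{H^\tau}\les\|U\|_{X^\sigma}$ for small $U$.

\begin{lemm}\label{L:diff}
If $U$ is smooth and $\eps=\|U\|_{X^\sigma}$ is small, then
\begin{alignat}{2}
\px^kF_1(U)&=G_0w-V\eta_k'+O(\eps^2)&\quad&\text{in }H^{\tau+\frac12},\label{d1}\\
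\px^kF_2(U)-B\,\px^kF_1(U)&=-M\eta_k-Vw'+O(\eps^2)&&\text{in }H^\tau.\label{d2}
\end{alignat}
\end{lemm}

\begin{proof}
The map $(\eta,\psi)\mapsto K(\eta)\psi$ commutes with translations. Therefore $[\px,K(\eta)]=dK(\eta)[\eta']$ and, by the chain rule,
\[
\px^k(K(\eta)\psi)=K(\eta)\psi_k+k\,[\px,K(\eta)]\psi_{k-1}+dG(\eta)[\eta_k]\psi+\Sigma,
\]
where $\Sigma$ is a linear combination of terms
\[
d^jG(\eta)[\eta_{i_1},\dots,\eta_{i_j}]\psi_{i_0},\qquad j\ge1,\quad i_0\le k-2,\quad i_1,\dots,i_j\le k-1.
\]
All the arguments here are $O(\eps)$ in $H^{\tau+3/2}$, so $\Sigma=O(\eps^2)$ in $H^{\tau+1/2}$ by Proposition~\ref{P:DN}. The first two terms are $O(\eps^2)$ in $H^3\subset H^{\tau+1/2}$ by Lemma~\ref{L:K}. By \eqref{shape} and the same lemma, the third one is $-G_0(B\eta_k)-V\eta_k'+O(\eps^2)$ in $H^{\tau+1/2}$. Adding $G_0\psi_k$ gives \eqref{d1}.

The functions $\eta'$, $\psi'$, $G(\eta)\psi$ and their derivatives of order at most $k-1$ are $O(\eps)$ in the algebra $H^\tau$. So the chain rule and \eqref{dN} give, modulo $O(\eps^2)$ in $H^\tau$,
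\begin{align*}
\px^k(r\eta'')&\equiv r\eta_k''+(k+1)r'\eta_k',\\
\px^kN&\equiv-BV\eta_k'+V\psi_k'-B\,\px^kF_1(U)\equiv Vw'-B\,\px^kF_1(U).
\end{align*}
This proves \eqref{d2}.
\end{proof}

\subsection{Symmetrization}

For $U$ small in $X^{\sigma-2}$, define
\[
\alpha=\frac{2\sigma-1}6,\qquad E=\Pi\,r^\alpha|D|^\tau,\qquad \Gamma=L^{\frac12}r^{\frac12}L^{\frac12},\qquad \mathcal V=\Pi\big(V\px+\tfrac12V'\big)\Pi,
\]
and the two linear operators
\begin{align*}
A(U)&=i\Gamma+\mathcal V,\\
S(U)(\zeta,\theta)&=\mean\theta+E(\px^k\theta-B\,\px^k\zeta)-i\,\Gamma EG_0^{-1}\px^k\zeta.
\end{align*}
The operator $A(U)$ is skew-symmetric, and $A(0)=iL$.

\begin{prop}\label{P:sym}
The following holds for $U$ in a neighborhood of $0$ in $X^{\sigma-2}$.

$i)$ The functions $r-1$, $B$, $V$ vanish at $U=0$ and depend smoothly on $U$ with values in $H^{20}$. For $-4\le s\le0$, $S(U)$ is an isomorphism from $X^{\sigma+s}$ onto $\tH^s$, and $U\mapsto S(U)$ is smooth in operator norm.

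$ii)$ The map $R(U)=S(U)F(U)+A(U)S(U)U$ is continuous with values in $\tH^{-4}$. If $U$ is small in $X^\sigma$, then
\begin{equation}\label{quad}
\|R(U)\|_{L^2}\les\|U\|_{X^\sigma}^2.
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{P:DN}, $r,B,V$ are smooth functions of $U\in X^{\sigma-2}$ with values in $H^{\sigma-3}\subset H^{20}$. Hence $S$ is smooth. Since $S(0)(\zeta,\theta)=\Lambda(\theta-iLG_0^{-1}\zeta)$ is an isomorphism, so is $S(U)$ for small $U$. This proves $i)$ and the continuity of $R$.

By this continuity and the weak compactness of balls in $L^2$, it suffices to prove \eqref{quad} for smooth $U$. Let $\eps=\|U\|_{X^\sigma}$ and compute modulo $O(\eps^2)$ in $L^2$. We have $\mean{F_2(U)}=-\mean N=O(\eps^2)$ and $EG_0^{-1}G_0=E$. Lemma~\ref{L:diff} then gives
\begin{align*}
S(U)F(U)&\equiv-EM\eta_k-EV\px w-i\Gamma Ew+i\Gamma EG_0^{-1}V\px\eta_k,\\
A(U)S(U)U&=\Gamma^2EG_0^{-1}\eta_k+\mathcal VEw+i\Gamma Ew-i\mathcal V\Gamma EG_0^{-1}\eta_k.
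\end{align*}
Since $\mathcal V=V\px+O_0(\eps)$, adding these lines yields
\[
R(U)\equiv(\Gamma^2EG_0^{-1}-EM)\eta_k+[V\px,E]w-i[V\px,\Gamma EG_0^{-1}]\eta_k.
\]
By rule (a) of Appendix~\ref{S:A}, the two commutators are $O_\tau(\eps)$ and $O_{\tau+1/2}(\eps)$. So the last two terms are $O(\eps^2)$ in $L^2$.

For the first term, set
\[
Z_\kappa=r^{1+\alpha}\Big(1+\kappa\frac{r'}r\px^{-1}\Big)|D|^\tau(g-\px^2).
\]
We have $\Gamma^2EG_0^{-1}=L^{\frac12}r^{\frac12}Lr^{\frac12}L^{\frac12}\Pi r^\alpha|D|^\tau G_0^{-1}$ and $L^2G_0^{-1}=(g-\px^2)\Pi$. Rule (b) of Appendix~\ref{S:A} gives
\[
\Gamma^2EG_0^{-1}=Z_\kappa+O_\tau(\eps),\qquad \kappa=\frac12\cdot\frac34+\frac12\cdot\frac94+3\alpha=\frac32+3\alpha.
\]
On the other hand $M=\big(r+(k+1)r'\px^{-1}\big)(g-\px^2)+O_0(\eps)$, so rules (a) and (b) give
\[
EM=Z_{\tau+k+1}+O_\tau(\eps).
\]
The exponent $\alpha$ was chosen so that $\frac32+3\alpha=\sigma+1=\tau+k+1$. Hence $\Gamma^2EG_0^{-1}-EM=O_\tau(\eps)$, and \eqref{quad} follows.
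\end{proof}

\section{The linear equation}\label{S:3}

We shall look for the pressure in the form $\chi\Lambda^{-1}f$, with $f$ real-valued and in $L^2$. At the rest state, such a pressure enters the equation for $S(U)U$ through the operator $\cB_0=\Lambda\chi\Lambda^{-1}$. This leads to the following class of linear systems.

\begin{defi}
A pair $(A,\cB)$ is $\delta$-admissible if
\[
A(t)=iL^{\frac12}cL^{\frac12}+\Pi\big(V\px+\tfrac12V'\big)\Pi,\qquad \|(c-1,V)\|_{W^{1,\infty}(0,T;H^{20})}\le\delta,
\]
with real-valued $c$ and $V$, and if $\cB$ is a continuous map from $[0,T]$ to $\cL(L^2(\T;\R),\tL)$ such that $\|\cB(t)-\cB_0\|\le\delta$ for all $t$.
\end{defi}

The Cauchy problem for $\pt+A$ is settled by the next lemma, proved in Appendix~\ref{S:B}.

\begin{lemm}\label{L:energy}
Let $A$ be as above with $\delta$ small, and let $t_0\in[0,T]$, $u_0\in\tL$, $h\in L^\infty(0,T;\tL)$.

$i)$ There is a unique weak solution $u\in L^\infty(0,T;\tL)$ of $\pt u+Au=h$, $u(t_0)=u_0$. It belongs to $C^0([0,T];\tL)$, and $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+\|h\|_{L^1(0,T;L^2)}$.

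$ii)$ Let $Q$ be an $\R$-linear operator, independent of time and bounded on $L^2$ and on $H^{3/2}$, such that $[A(t),Q]$ is bounded on $L^2$ uniformly in $t$. If $\varphi\in C^0([0,T];\tL)$ solves $\pt\varphi+A\varphi=0$, then for $0\le t\le T$,
\begin{equation}\label{identity}
(Qu,\varphi)\Big|_0^t=\int_0^t\big([A,Q]u+Qh,\varphi\big)\,dt'.
\end{equation}
\end{lemm}

In particular, solutions of the homogeneous equation have constant $L^2$-norm. The next two sections are devoted to the following result.

\begin{prop}\label{P:control}
There is $\delta_0>0$ such that the following holds for every $\delta_0$-admissible pair $(A,\cB)$. Given $u_0,u_1\in\tL$ and $h\in L^\infty(0,T;\tL)$, there is exactly one pair $(u,\varphi)\in C^0([0,T];\tL)^2$ satisfying
\begin{equation}\label{HUM}
\pt u+Au=\cB\cB^*\varphi+h,\qquad \pt\varphi+A\varphi=0,\qquad u(0)=u_0,\quad u(T)=u_1.
\end{equation}
Moreover, uniformly in $(A,\cB)$,
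\begin{equation}\label{HUMbound}
\|(u,\varphi)\|_{L^\infty L^2}+\|\pt(u,\varphi)\|_{L^\infty H^{-2}}\les\|u_0\|_{L^2}+\|u_1\|_{L^2}+\|h\|_{L^\infty L^2}.
\end{equation}
\end{prop}

\section{Observability}\label{S:4}

Observe that $\cB_0^*\varphi=(\Lambda^*)^{-1}\chi\Lambda^*\RE\varphi$. We begin with unique continuation for the equation at rest. The proof removes frequencies by averaging in time, a device familiar from the theory of nonharmonic Fourier series (compare \cite{Haraux}).

\begin{lemm}\label{L:UC}
Let $\varphi(t)=e^{-itL}\varphi_0$ with $\varphi_0\in\tL$. If $\cB_0^*\varphi(t)=0$ for $0<t<T$, then $\varphi_0=0$.
\end{lemm}

\begin{proof}
The periods $p_j=2\pi/\ell(j)$, $j\ge1$, are summable, since $\ell(j)\sim j^{3/2}$. Take any $J$ with $\sum_{j>J}p_j<T$. Replacing $\varphi(t)$ by $p_j^{-1}\int_0^{p_j}\varphi(t+s)\,ds$ gives another solution, which satisfies the hypothesis on a time interval shortened by $p_j$. This operation multiplies the $n$-th Fourier coefficient by
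\[
\mu_j(n)=\frac1{p_j}\int_0^{p_j}e^{-i\ell(n)s}\,ds.
\]
We have $|\mu_j(n)|\le1$, $|\mu_j(n)-1|\le\ell(n)p_j$ and $\mu_j(\pm j)=0$. Also $\mu_j(n)\ne0$ for $|n|<j$, because $\ell(n)$ increases strictly with $|n|$.

Perform the operation successively for $j=J+1,J+2,\dots$. The resulting solutions converge in $\tL$, uniformly in time, to a solution $\varphi_J$. Its Fourier coefficients vanish for $|n|>J$, and they are nonzero multiples of those of $\varphi$ for $|n|\le J$. The function $\Lambda^*\RE\varphi_J$ is real analytic on $\R\times\T$. It vanishes where $\chi(x)\ne0$ and $0<t<T-\sum_{j>J}p_j$, hence everywhere. So $\RE\varphi_J=0$, and then $L\IM\varphi_J=\pt\RE\varphi_J=0$. As $\IM\varphi_J$ has zero mean, $\varphi_J=0$. Thus the coefficients of $\varphi_0$ vanish for $|n|\le J$, and $J$ is arbitrarily large.
\end{proof}

High frequencies are handled by a commutator. Let $\beta=\px^{-1}(\chi^2)$, so that $\beta'=\chi^2-\mean{\chi^2}$, and define an $\R$-linear operator of order $-1/2$ by
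\[
Q=Q_1+Q_2,\qquad Q_1\varphi=-\frac{2i}3\,\beta\,\px L^{-1}\varphi,\qquad Q_2\varphi=-\frac i2\,\chi^2L^{-1}\overline\varphi.
\]

\begin{lemm}\label{L:Q}
If $(A,\cB)$ is $\delta$-admissible with $\delta\le1$, then $[A(t),Q]$ is bounded on $L^2$ uniformly in $t$, and
\[
\Big|([A,Q]\varphi,\varphi)-2\|\chi\RE\varphi\|_{L^2}^2+\mean{\chi^2}\|\varphi\|_{L^2}^2\Big|\les\big(\delta\|\varphi\|_{L^2}+\|\varphi\|_{H^{-1}}\big)\|\varphi\|_{L^2}.
\]
\end{lemm}

\begin{proof}
By Lemma~\ref{L:calc}, $[L,\beta]=\frac32\beta'\px^{-1}L+O_{-1/2}(1)$. Hence, modulo operators of order $-1$ applied to $\varphi$,
\begin{align*}
[iL,Q_1]\varphi&=\tfrac23[L,\beta]\,\px L^{-1}\varphi\equiv\big(\chi^2-\mean{\chi^2}\big)\varphi,\\
[iL,Q_2]\varphi&=\tfrac12\big(L\chi^2L^{-1}+\chi^2\Pi\big)\overline\varphi\equiv\chi^2\,\overline\varphi.
\end{align*}
The difference $A-iL=iL^{\frac12}(c-1)L^{\frac12}+\Pi(V\px+\frac12V')\Pi$ is a sum of monomials of order at most $3/2$ with coefficients $O(\delta)$. By rule (a), its commutator with $Q_1$ is $O_0(\delta)$. Its two products with $Q_2$ are $O_0(\delta)$ as well, because $Q_2$ has order $-3/2$. Therefore
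\[
[A,Q]\varphi=2\chi^2\RE\varphi-\mean{\chi^2}\varphi+O\big(\delta\|\varphi\|_{L^2}+\|\varphi\|_{H^{-1}}\big)\quad\text{in }L^2,
\]
and it remains to take the scalar product with $\varphi$.
\end{proof}

\begin{prop}[Observability]\label{P:obs}
There are $\delta_0,C_0>0$ such that, for every $\delta_0$-admissible pair and every solution $\varphi\in C^0([0,T];\tL)$ of $\pt\varphi+A\varphi=0$,
\[
\|\varphi(0)\|_{L^2}^2\le C_0\int_0^T\|\cB^*\varphi\|_{L^2}^2\,dt.
\]
\end{prop}

\begin{proof}
Otherwise there are $\frac1j$-admissible pairs $(A_j,\cB_j)$ and solutions $\varphi_j$ such that $\|\varphi_j(t)\|_{L^2}=1$ for all $t$ and $\cB_j^*\varphi_j\to0$ in $L^2((0,T)\times\T)$. Then also $\cB_0^*\varphi_j\to0$ in this space.

Since $\pt\varphi_j$ is bounded in $L^\infty H^{-3/2}$, Ascoli's theorem gives a subsequence converging in $C^0([0,T];H^{-1/2})$ to some $\varphi\in L^\infty(0,T;\tL)$. The limit satisfies $\pt\varphi+iL\varphi=0$ and $\cB_0^*\varphi=0$, so it is zero by Lemma~\ref{L:UC}. By Lemma~\ref{L:calc}, $(\Lambda^*)^{-1}\chi\Lambda^*-\chi$ has order $-1$. It follows that $\chi\RE\varphi_j\to0$ in $L^2((0,T)\times\T)$.

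Now \eqref{identity} and Lemma~\ref{L:Q} give
\[
(Q\varphi_j,\varphi_j)\Big|_0^T=2\int_0^T\|\chi\RE\varphi_j\|_{L^2}^2\,dt-T\mean{\chi^2}+o(1)\longrightarrow-T\mean{\chi^2}<0.
\]
But the left-hand side tends to $0$, because $\|Q\varphi_j\|_{L^2}\les\|\varphi_j\|_{H^{-1/2}}\to0$ uniformly in time. This is a contradiction.
\end{proof}

\section{Controllability}\label{S:5}

\begin{proof}[Proof of Proposition~\ref{P:control}]
Let $\cU(t)$ be the map $\varphi(0)\mapsto\varphi(t)$ for the equation $\pt\varphi+A\varphi=0$. By Lemma~\ref{L:energy} it is an orthogonal transformation of the real Hilbert space $\tL$. The first three conditions in \eqref{HUM} determine $(u,\varphi)$ in terms of $\varphi(0)$. By \eqref{identity} with $Q=I$, the last condition is then equivalent to
\[
\Big(\int_0^T\cU^*\cB\cB^*\cU\,dt\Big)\varphi(0)=\cU(T)^*u_1-u_0-\int_0^T\cU^*h\,dt.
\]
The operator on the left is bounded, symmetric and, by Proposition~\ref{P:obs}, at least $1/C_0$. So there is exactly one solution $\varphi(0)$, and its norm is at most $C_0$ times that of the right-hand side. The bound \eqref{HUMbound} follows from Lemma~\ref{L:energy} and the equations.
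\end{proof}

\section{Fixed point}\label{S:6}

We now construct the pressure and the solution in Theorem~\ref{T1}. For small $\delta>0$, let $\mathcal K$ be the set of $U\in C^0([0,T];X^{\sigma-2})$ such that
\[
\|U(t)\|_{X^\sigma}\le\delta,\qquad \|U(t)-U(t')\|_{X^{\sigma-2}}\le\delta|t-t'|\qquad\text{for all }t,t'\in[0,T].
\]
This set is convex, and it is compact in $C^0([0,T];X^{\sigma-2})$ by Ascoli's theorem.

\subsection{Definition of the map}
Given $U\in\mathcal K$, set
\[
S(t)=S(U(t)),\qquad A(t)=A(U(t)),\qquad \cB(t)f=S(t)(0,\chi\Lambda^{-1}f),\qquad h=R(U)+(\pt S)U.
\]
By Proposition~\ref{P:sym}, the pair $(A,\cB)$ is $O(\delta)$-admissible, and $S$ is Lipschitz in time with values in $\cL(X^{\sigma+s},\tH^s)$, $-4\le s\le0$, with constant $O(\delta)$. Together with \eqref{quad} this gives
\[
\|h\|_{L^\infty(0,T;\tL)}\les\delta^2.
\]
For $\delta$ small, let $(u,\varphi)$ be the solution of \eqref{HUM} with $u_0=S(0)U_{in}$ and $u_1=S(T)U_{final}$, where $S(0)$ and $S(T)$ now denote the values at times $0$ and $T$. Define
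\[
\Phi(U)(t)=S(t)^{-1}u(t).
\]
Then $\Phi(U)$ belongs to $C^0([0,T];X^\sigma)$, and it equals $U_{in}$ at time $0$ and $U_{final}$ at time $T$. Since $\pt\Phi(U)=S^{-1}\big(\pt u-(\pt S)\Phi(U)\big)$, the bound \eqref{HUMbound} yields
\[
\|\Phi(U)\|_{L^\infty X^\sigma}+\|\pt\Phi(U)\|_{L^\infty X^{\sigma-2}}\le C(M_0+\delta^2),
\]
with $C$ independent of $\delta$ and $M_0$. We fix $\delta$ small, with $C\delta\le\frac12$, and take $M_0=\delta/(2C)$. Then $\Phi$ maps $\mathcal K$ into itself.

\subsection{Continuity}
Let $U_j\to U$ in $\mathcal K$, and give the index $j$ to the objects attached to $U_j$. By Proposition~\ref{P:sym}, the operators $S_j$, $S_j^{-1}$, $A_j$, $\cB_j$ converge in norm, uniformly in time, and $R(U_j)\to R(U)$ in $C^0([0,T];H^{-4})$. Moreover $\pt U_j\to\pt U$ weakly-$*$ in $L^\infty X^{\sigma-2}$. Hence
\[
h_j=R(U_j)+\pt(S_jU_j)-S_j\pt U_j\longrightarrow h
\]
in the sense of distributions.

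By \eqref{HUMbound} and Ascoli's theorem, every subsequence of $(u_j,\varphi_j)$ has a further subsequence which converges in $C^0([0,T];H^{-2})$ and weakly-$*$ in $L^\infty(0,T;\tL)$. The limit is a weak solution of the problem \eqref{HUM} attached to $U$. It is continuous with values in $\tL$ by Lemma~\ref{L:energy}, so it equals $(u,\varphi)$ by the uniqueness in Proposition~\ref{P:control}. Thus $u_j\to u$ in $C^0([0,T];H^{-2})$, and $\Phi(U_j)\to\Phi(U)$ in $\mathcal K$.

\subsection{End of the proof}
By Schauder's theorem there is $U\in\mathcal K$ with $\Phi(U)=U$. In particular $U\in C^0([0,T];X^\sigma)$, $U(0)=U_{in}$ and $U(T)=U_{final}$. Set
\[
\Pext=\chi\Lambda^{-1}\cB^*\varphi.
\]
This function is real-valued, belongs to $C^0([0,T];H^\sigma)$ and is supported in $\supp\chi\subset\omega$. Since $u=SU$, the first equation in \eqref{HUM} reads
\[
(\pt S)U+S\pt U+ASU=S(0,\Pext)+SF(U)+ASU+(\pt S)U.
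\]
Therefore $S\big(\pt U-F(U)-(0,\Pext)\big)=0$. As $S(t)$ is injective on $X^{\sigma-2}$, the function $U$ solves \eqref{WW}. It is the only solution by Proposition~\ref{P:unique} below, and Theorem~\ref{T1} is proved.\qed

\appendix

\section{Commutator estimates}\label{S:A}

A \emph{multiplier of order $\mu$} is a Fourier multiplier $m(D)$ such that
\[
m(n)=m_\pm|n|^\mu+O(|n|^{\mu-2})\qquad\text{as }n\to\pm\infty,
\]
for some constants $m_\pm$. Examples are $\Pi$, $\Lambda^{\pm1}$, $\px^{\pm1}$, $g-\px^2$, the powers of $|D|$, $G_0$ and $L$, and all their products and adjoints.

\begin{lemm}\label{L:calc}
Let $m(D)$ be a multiplier of order $\mu$, let $a=a(x)$, and let $s\in\R$. Then
\[
\big\|m(D)(au)-a\,m(D)u-\mu\,a'\px^{-1}m(D)u\big\|_{H^s}\le C(m,s)\|a'\|_{H^{|s|+|\mu|+2}}\|u\|_{H^{s+\mu-2}}.
\]
\end{lemm}

\begin{proof}
The operator on the left sends $e^{inx}$ to $\sum_{j\ne0}\hat a(j)\,e(n,j)\,e^{i(n+j)x}$, where
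\[
e(n,j)=m(n+j)-m(n)-\mu\,j\,\frac{m(n)}n,
\]
the last term being absent if $n=0$. We have $|e(n,j)|\les|j|^{|\mu|+2}(1+|n|)^{\mu-2}$. This follows from Taylor's formula if $|j|\le|n|/2$, and it holds for each of the three terms separately if $|j|>|n|/2$. Since $(1+|n+j|)^s\les|j|^{|s|}(1+|n|)^s$, Young's inequality bounds the operator norm by a multiple of $\sum_{j\neq0}|j|^{|s|+|\mu|+2}|\hat a(j)|$. The Cauchy--Schwarz inequality concludes.
\end{proof}

We write $O_\mu(\eps)$ for an operator from $H^{s+\mu}$ to $H^s$ with norm $\les\eps$, for the values of $s$ at hand. In this paper, whenever a coefficient is not $C^\infty$, the orders and Sobolev indices involved lie in $[-8,8]$, whatever $\sigma$ is. So coefficients in $H^{20}$, and their first derivatives, are regular enough for Lemma~\ref{L:calc}.

A \emph{monomial of order $\mu$} is a finite product of functions of $x$ and of multipliers whose orders add up to $\mu$. Lemma~\ref{L:calc} gives two rules.

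\begin{enumerate}
\item[(a)] A monomial of order $\mu$ is $O_\mu(p)$, where $p$ is the product of the norms of its functions. Reordering its factors changes it by $O_{\mu-1}(p)$. In particular, the commutator of two monomials of orders $\mu_1,\mu_2$ is $O_{\mu_1+\mu_2-1}(p_1p_2)$.

\item[(b)] Let $\|r-1\|_{H^{20}}\les\eps$ with $\eps$ small. Consider a monomial of order $\mu$ whose functions are the powers $r^{\alpha_j}$. Let $m(D)$ be the product of its multipliers, and let $\nu_j$ be the total order of those standing to the left of $r^{\alpha_j}$. Then the monomial equals
\[
r^{\sum\alpha_j}\Big(1+\kappa\frac{r'}r\px^{-1}\Big)m(D)+O_{\mu-2}(\eps),\qquad \kappa=\sum_j\alpha_j\nu_j.
\]
\end{enumerate}
To obtain (b), move each $r^{\alpha_j}$ to the left. When it crosses a multiplier of order $\nu$, the lemma creates a monomial of order $\mu-1$ with the extra factors $\alpha_j\nu\,r'/r$ and $\px^{-1}$. By (a), that monomial may be reordered at the cost of $O_{\mu-2}(\eps)$.

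\section{Energy estimates}\label{S:B}

\subsection{The linear equation}
We regularize with the resolvent of $A(t)$, in the manner of Yosida and Kato.

\begin{proof}[Proof of Lemma~\ref{L:energy}]
Project the equation on the frequencies $|n|\le n_0$. By skew-symmetry, the solutions of the resulting differential equations obey the bound in $i)$. A weak-$*$ limit as $n_0\to\infty$ is a weak solution. It takes values in $\tL$, because $\pt\mean u=\mean h$.

Now let $u\in L^\infty(0,T;\tL)$ be any weak solution. It is Lipschitz with values in $H^{-3/2}$, hence weakly continuous with values in $L^2$. For $0<\lambda\le1$ and $s\in\{0,-3/2\}$ we have
\[
\lambda\|(A-iL)v\|_{H^s}\les\delta\lambda\|v\|_{H^{s+3/2}}\les\delta\|(1+i\lambda L)v\|_{H^s}.
\]
So, for small $\delta$, a Neumann series gives an inverse $J_\lambda(t)=(1+\lambda A(t))^{-1}$ from $H^s$ to $H^{s+3/2}$. It is Lipschitz in $t$, and
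\[
\|J_\lambda v\|_{L^2}+\lambda\|J_\lambda v\|_{H^{3/2}}\les\|v\|_{L^2}.
\]
For $v\in H^{3/2}$ we have $v-J_\lambda v=\lambda AJ_\lambda v=\lambda J_\lambda Av=O(\lambda)$ in $L^2$. By density it follows that, for every $v\in L^2$ and every $t$,
\[
J_\lambda v\to v\ \text{ in }L^2,\qquad \lambda J_\lambda v\to0\ \text{ in }H^{3/2}\qquad(\lambda\to0).
\]
The function $u_\lambda=J_\lambda u$ belongs to $L^\infty H^{3/2}\cap W^{1,\infty}L^2$. Since $J_\lambda$ commutes with $A$,
\[
\pt u_\lambda+Au_\lambda=h_\lambda,\qquad h_\lambda=J_\lambda h-\lambda J_\lambda(\pt A)J_\lambda u.
\]
By dominated convergence, $h_\lambda\to h$ in $L^1(0,T;L^2)$. For functions as regular as $u_\lambda$, the bound in $i)$ and the identity \eqref{identity} (with an extra term for the source of $\varphi_\lambda=J_\lambda\varphi$) follow by differentiating scalar products. Applied to differences, the bound shows that $u_\lambda\to u$ in $C^0([0,T];L^2)$. Letting $\lambda\to0$ gives the continuity of $u$, the bound, hence uniqueness, and \eqref{identity}.
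\end{proof}

\subsection{Uniqueness for the nonlinear equation}

\begin{prop}\label{P:unique}
Let $\Pext\in C^0([0,T];H^\sigma)$ and let $U,\tilde U\in C^0([0,T];X^\sigma)$ solve \eqref{WW} with $U(0)=\tilde U(0)$. If $\|U\|_{L^\infty X^\sigma}$ is small enough, then $U=\tilde U$.
\end{prop}

\begin{proof}
By continuity, $\tilde U$ is small near any time at which it equals $U$. So it suffices to argue on an interval where both are small. Let $W=\tilde U-U$. Since $F$ is smooth from a neighborhood of $0$ in $X^2$ to $X^{1/2}$,
\[
\|\pt W-dF(U)W\|_{X^{1/2}}\les\|W\|_{X^2}^2\les\|W\|_{X^{7/2}}\|W\|_{X^{1/2}}\les\|W\|_{X^{1/2}}.
\]
Let $r,B,V$ be attached to $U=(\eta,\psi)$. They are $C^1$ in time with values in $H^{20}$. Write $W=(\zeta,\theta+B\zeta)$. By \eqref{shape} and \eqref{dN},
\begin{align*}
dF_1(U)W&=G(\eta)\theta-(V\zeta)',\\
dF_2(U)W-B\,dF_1(U)W&=(r\zeta')'-g\zeta-V\theta'-VB'\zeta.
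\end{align*}
Together with Lemma~\ref{L:K}, this gives
\[
\pt\zeta+V\zeta'=G_0\theta+f_1,\qquad \pt\theta+V\theta'=(r\zeta')'+f_2,\qquad \|f_1\|_{H^1}+\|f_2\|_{H^{1/2}}\les\|W\|_{X^{1/2}}.
\]
The energy
\[
\mathcal E=\int_\T\big(r\zeta'^2+\theta\,G_0\theta\big)\,dx+\mean\theta^2
\]
is equivalent to $\|W\|_{X^{1/2}}^2$. In $d\mathcal E/dt$, the terms $2(r\zeta',(G_0\theta)')$ and $2(G_0\theta,(r\zeta')')$ cancel. The term $(r\zeta',(V\zeta')')$ is $O(\mathcal E)$ after an integration by parts. Next,
\[
2(G_0\theta,V\theta')=\big((G_0V\px-\px VG_0)\theta,\theta\big)=O(\mathcal E),
\]
because the operator in parentheses has order $1$ by rule (a). The remaining terms, which contain $\pt r$, $f_1$, $f_2$ or $\mean{V\theta'}=-\mean{V'\theta}$, are also $O(\mathcal E)$. Gronwall's lemma gives $\mathcal E=0$.
\end{proof}

\end{document}
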